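\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CI{{\mathcal I}}
\newcommand\BBR{{\mathbb R}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fri{{\mathfrak i}}
\newcommand\fn{{\mathfrak n}}
\newcommand\Der{\operatorname{Der}}
\newcommand\hgt{\operatorname{ht}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\subjclass[2010]{20F55, 52C35, 14N20, 17B22}

\begin{document}

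\title[Inductive freeness of arrangements of ideal type]
{A uniform proof that arrangements\\ of ideal type are inductively free}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Root system, Weyl arrangement, arrangement of ideal type,
free arrangement, inductively free arrangement}

\begin{abstract}
In 2017 Cuntz, R\"ohrle, and Schauenburg completed the proof that the
arrangement $\mathcal{A}_\mathcal{I}$ attached to an ideal $\mathcal{I}$ of
positive roots is always inductively free. Their argument rests on a case by
case analysis and on a large machine computation in type $E_8$, and they asked
for a conceptual one.

We give a short proof which uses neither the classification of root systems nor
a computer. It does not presuppose that $\mathcal{A}_\mathcal{I}$ is free, and it
also shows that all restrictions of Weyl arrangements are inductively free.
\end{abstract}

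\maketitle

\section{Introduction}

The subject of this note is the family of \emph{arrangements of ideal type}
$\CA_\CI$ of Sommers and Tymoczko, Definition \ref{def:idealtype}. By the main
theorem of \cite{CRS}, all its members are inductively free,
Definition \ref{def:indfree}. Our aim is to prove this theorem by one argument
for all root systems.

\subsection{Ideals in $R_+$}
Throughout, $R$ is a reduced crystallographic root system, not necessarily
irreducible, which spans a Euclidean space $V$ of dimension $\ell$. We also view
a root $\beta$ as the linear form $\beta(x) := (\beta,x)$, with kernel $H_\beta$.
Let $R_+$ be a positive system with base $\Delta$. The \emph{height} $\hgt\beta$
of a root is the sum of its coordinates with respect to $\Delta$, and
$\alpha \preceq \beta$ means that $\beta-\alpha$ has no negative coordinate.
An \emph{ideal} is a subset $\CI$ of $R_+$ which is upward closed for $\preceq$.
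We put $\CI^c := R_+ \setminus \CI$.

\subsection{Arrangements of ideal type}
The hyperplanes $H_\beta$, $\beta \in R$, make up the \emph{Weyl arrangement}
$\CA(R)$.

\begin{defn}[{\cite[\S 11]{ST}}]
\label{def:idealtype}
The \emph{arrangements of ideal type} are the subarrangements
$\CA_\CI := \{H_\beta \mid \beta \in \CI^c\}$ of $\CA(R)$, where $\CI$ is an ideal
in $R_+$.
\end{defn}

Freeness of $\CA_\CI$ is due to Sommers and Tymoczko \cite[Thm.~11.1]{ST} for the
classical types and $G_2$, and to Abe, Barakat, Cuntz, Hoge, and Terao
\cite[Thm.~1.1]{ABCHT} in general. Inductive freeness is harder, as it involves
iterated restrictions, and these need not be of ideal type. For $\CA(R)$ itself
it was settled by Barakat and Cuntz \cite[Thm.~5.14]{BC} with the help of a
computer. R\"ohrle \cite[Thm.~1.15]{R} obtained it case by case for all
$\CA_\CI$ apart from $6178$ instances in type $E_8$. These were then dealt with
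by a computer search in \cite{CRS}, which gave the following result.

\begin{theorem}[{\cite{CRS}}]
\label{thm:indfree}
For every reduced root system $R$ and every ideal $\CI$ in $R_+$, the
arrangement $\CA_\CI$ is inductively free.
\end{theorem}

We prove it by passing to a larger family, within which the whole induction can
be carried out. A point of $V$ is \emph{regular} if no root vanishes on it.

\begin{defn}
\label{def:B}
For $x \in V$ let
\[
\CC(x) := \{H_\beta \mid \beta \in R,\ |\beta(x)| \le 1\}, \quad
\Gamma(x) := \{\alpha \in R \mid \alpha(x) = 1\}, \quad
X(x) := \Gamma(x)^\perp,
\]
and let $\CB(x) := \CC(x)^{X(x)}$ be the restriction of $\CC(x)$ to $X(x)$.
\end{defn}

\begin{theorem}
\label{thm:B}
If $x \in V$ is regular, then $\CB(x)$ is inductively free.
\end{theorem}

There are three steps. For regular $x$, the arrangement $\CB(x)$ is free
(Proposition \ref{prop:free}). If $x$ moves to infinity along a suitable ray in
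$x + X(x)$, then the hyperplanes of $\CB(x)$ disappear one at a time; the point
where the first one disappears represents the restriction to it, and a point
just beyond represents its deletion (Proposition \ref{prop:triple}). Finally,
each $\CA_\CI$ equals $\CB(x)$ for some regular $x$ (Lemma \ref{lem:shi}).

\begin{remarks}
(a)
A uniform proof of Theorem \ref{thm:indfree} is asked for in the introduction of
\cite{CRS}. We know of no earlier one, even for $\CA(R)$. For the weaker property
of divisional freeness of $\CA(R)$, a uniform proof is contained in recent work
of Tran \cite{Tr}.

(b)
From the theory of free arrangements we need only two textbook theorems, those
of Saito and Terao stated in \S \ref{ssect:free}. The other ingredients are
elementary facts on roots, $\mathfrak{sl}_2$-modules, graded modules and linear
inequalities. No result of \cite{ST}, \cite{ABCHT}, \cite{BC}, \cite{R} or
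\cite{CRS} is used.

(c)
The main new point is the second step. The third is a theorem of Shi \cite{Sh},
see also \cite{CP}, and we include a proof for convenience. The first step
contains the theorem of \cite{ABCHT}. For restrictions along roots of the largest
height in $\CI^c$ it is due to M\"ucksch and R\"ohrle \cite[\S 2]{MR}, who
likewise start from a basis with members divisible by roots and restrict
repeatedly; see \cite{AT} and \cite{EHNT} for related restriction theorems and
bases. We obtain such a basis directly, by adapting Kostant's description of the
exponents through a principal nilpotent element \cite{K}. Lie algebras were used
earlier by Douglass \cite{D} to prove that the restrictions of $\CA(R)$ are free.
\end{remarks}

Our general references are \cite{Bou} for root systems and \cite{OT} for
arrangements.

\section{Arrangements and freeness}

\subsection{Hyperplane arrangements}
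By an \emph{arrangement} $\CA$ in $V$ we mean a finite set of linear hyperplanes.
If $X$ is an intersection of members of $\CA$ (possibly $X = V$), then the
\emph{restriction} of $\CA$ to $X$ is the arrangement
$\CA^X := \{H \cap X \mid H \in \CA,\ X \not\subseteq H\}$ in $X$. Clearly
$(\CA^X)^Y = \CA^Y$ for $Y \in \CA^X$. Each $H \in \CA$ determines a
\emph{triple} $(\CA,\CA',\CA'') := (\CA, \CA\setminus\{H\}, \CA^H)$.

\subsection{Free hyperplane arrangements}
\label{ssect:free}
Let $S = \BBR[x_1,\ldots,x_\ell]$ be the ring of polynomial functions on $V$, and
let $S_+ = (x_1,\ldots,x_\ell)$. We grade the $S$-module
$\Der(S) = S \otimes V$ of derivations by the degree of the coefficients. Choose
a linear form $\alpha_H$ with kernel $H$ for each $H \in \CA$. One calls $\CA$
\emph{free} if the $S$-module
\[
D(\CA) := \{\theta \in \Der(S) \mid \theta(\alpha_H) \in \alpha_H S
\text{ for all } H \in \CA\}
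\]
is free. The degrees of a homogeneous basis then form the multiset $\exp\CA$ of
\emph{exponents}. Any $\theta \in D(\CA)$ is tangent to each $H \in \CA$ and
restricts to an element $\theta|_H$ of $D(\CA^H)$.

\begin{theorem}[{Saito's criterion, \cite[Thms.~4.19, 4.23]{OT}}]
\label{thm:saito}
For homogeneous $\theta_1,\ldots,\theta_\ell$ in $D(\CA)$, the following are
equivalent:
\begin{itemize}
\item[(i)] they form a basis of $D(\CA)$;
\item[(ii)] $\det(\theta_i(x_j))$ is a non-zero scalar multiple of
$\prod_{H \in \CA}\alpha_H$;
\item[(iii)] they are independent over $S$ and their degrees add up to $|\CA|$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite{Te}, \cite[Cor.~4.47]{OT}}]
\label{thm:terao}
Let $(\CA,\CA',\CA'')$ be a triple in which $\CA$ and $\CA'$ are free. Then
$\CA''$ is free, and there is an integer $d$ such that, as multisets,
$\exp\CA = \exp\CA'' \sqcup \{d\}$ and $\exp\CA' = \exp\CA'' \sqcup \{d-1\}$.
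\end{theorem}

We record a standard consequence, cf.~\cite[Thm.~4.46]{OT}.

\begin{lemma}
\label{lem:restrict}
Let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis of $D(\CA)$, and suppose
that $\theta_\ell = \alpha_H\eta$ with $H \in \CA$ and $\eta \in \Der(S)$. Then
$\theta_1|_H,\ldots,\theta_{\ell-1}|_H$ is a basis of $D(\CA^H)$.
\end{lemma}

\begin{proof}
The derivation $\eta$ lies in $D(\CA')$, so
$\theta_1,\ldots,\theta_{\ell-1},\eta$ is a basis of $D(\CA')$ by
Theorem \ref{thm:saito}. By Theorem \ref{thm:terao}, the degrees of
$\theta_1,\ldots,\theta_{\ell-1}$ are the exponents of $\CA^H$, and so they add
up to $|\CA^H|$. Take coordinates with $x_\ell = \alpha_H$. The determinant of
our basis of $D(\CA')$ does not vanish identically on $H$, and on $H$ it equals
$\eta(x_\ell)\det(\theta_i(x_j))_{i,j<\ell}$. Hence
$\theta_1|_H,\ldots,\theta_{\ell-1}|_H$ are independent, and
Theorem \ref{thm:saito} applies.
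\end{proof}

\subsection{Inductively free arrangements}

\begin{defn}[{\cite[Def.~4.53]{OT}}]
\label{def:indfree}
\emph{Inductively free} arrangements are defined recursively. The empty
arrangement in any dimension is inductively free. A non-empty arrangement $\CA$
is inductively free if it has a triple $(\CA,\CA',\CA'')$ in which $\CA'$ and
$\CA''$ are inductively free and $\exp\CA'' \subseteq \exp\CA'$.
\end{defn}

By Theorem \ref{thm:terao}, the condition on the exponents holds automatically
once $\CA$ and $\CA'$ are known to be free.

\section{Restrictions of arrangements of ideal type}

\subsection{The Borel subalgebra}
Let $\fg$ be the split real semisimple Lie algebra with root system $R$, with
Cartan subalgebra $\fh$ and root vectors $e_\beta$. We identify $\fh$ with $V$ so
that $[h,e_\beta] = \beta(h)e_\beta$. Put
$\fn := \bigoplus_{\beta \in R_+}\BBR e_\beta$, $\fb := \fh \oplus \fn$ and
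$e := \sum_{\alpha \in \Delta} e_\alpha$. Then
\begin{equation}
\label{eq:kostant}
[e,\fb] = \fn,
\end{equation}
see \cite{K}. Indeed, $e$ belongs to an $\mathfrak{sl}_2$-triple for which $\fh$
has weight $0$ and $e_\beta$ has weight $2\hgt\beta$, and in a finite-dimensional
$\mathfrak{sl}_2$-module $e$ maps the space of weight $k$ onto that of weight
$k+2$ whenever $k \ge 0$.

\subsection{Freeness}
We realize $D(\CA_\CI)$ as a centralizer.

\begin{proposition}
\label{prop:free}
Let $\CI$ be an ideal and $\Gamma$ a set of maximal elements of $\CI^c$. Then the
restriction of $\CA_\CI$ to $\Gamma^\perp$ is free. In particular, $\CB(x)$ is
free for every regular $x$.
\end{proposition}

\begin{proof}
The span $\fri$ of the $e_\beta$ with $\beta \in \CI$ is an ideal of $\fb$.
Extend the bracket $S$-bilinearly to
\[
B := S \otimes (\fb/\fri) = \Der(S) \oplus N, \qquad \text{where }
N := S \otimes (\fn/\fri) = \bigoplus_{\beta \in \CI^c} S e_\beta .
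\]
Thus the bracket is zero on $\Der(S) = S \otimes \fh$, we have
$[\theta,e_\beta] = \theta(\beta)e_\beta$, and $[B,B] \subseteq N$. Giving
$e_\beta$ the degree $\hgt\beta$ makes $B$ a graded Lie algebra over $S$. Let
$\theta_E = \sum x_i\,\partial/\partial x_i$ and consider the $S$-linear map of
degree $1$
\[
\varphi : B \to N, \quad u \mapsto [\theta_E + e, u], \qquad
\text{with kernel } K.
\]

(1) \emph{The module $K$ has a homogeneous basis of $\ell$ elements whose degrees
add up to $|\CI^c|$.}
Modulo $S_+$, the map $\varphi$ is the bracket with $e$. So $\varphi$ is onto, by
\eqref{eq:kostant} and the graded Nakayama lemma. For $\beta \in \CI^c$ choose
$u_\beta \in B$, homogeneous of degree $\hgt\beta - 1$, with
$\varphi(u_\beta) = e_\beta$. Then $B = K \oplus \bigoplus_\beta S u_\beta$. As a
graded direct summand of $B$, the module $K$ is free. Its rank is $\ell$, and the
degrees of a homogeneous basis add up to
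$\sum_\beta \hgt\beta - \sum_\beta(\hgt\beta - 1) = |\CI^c|$.

(2) \emph{The projection $\pi : B \to \Der(S)$ maps $K$ isomorphically onto
$D(\CA_\CI)$.}
Order $\CI^c$ totally by weakly increasing height. If $n \in N$ has first
non-zero term $f e_\gamma$, then $\varphi(n)$ has first non-zero term
$\gamma f e_\gamma$. In particular $K \cap N = 0$, so $\pi$ is injective on $K$.
Let $u \in K$, $\theta = \pi(u)$ and $\beta \in \CI^c$. By the Jacobi identity,
\[
\varphi([u,u_\beta]) = [u,\varphi(u_\beta)] = [u,e_\beta]
= \theta(\beta)e_\beta + \text{later terms}.
\]
As $[u,u_\beta] \in N$, the description of first terms shows that $\beta$ divides
$\theta(\beta)$. Hence $\pi(K) \subseteq D(\CA_\CI)$. Equality follows from (1)
and Theorem \ref{thm:saito}.

(3) \emph{Restriction.}
For $\alpha \in \Gamma$, maximality gives $[e,e_\alpha] = 0$ in $B$. So
$\varphi(e_\alpha) = \alpha e_\alpha$, and the homogeneous element
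$k_\alpha := \alpha u_\alpha - e_\alpha$ lies in $K$. The $k_\alpha$ are linearly
independent modulo $S_+B$, hence modulo $S_+K$, and so they are part of a
homogeneous basis of $K$. By (2), $D(\CA_\CI)$ therefore has a homogeneous basis
which contains, for each $\alpha \in \Gamma$, a separate member
$\pi(k_\alpha) = \alpha\,\pi(u_\alpha)$ divisible by $\alpha$. Apply
Lemma \ref{lem:restrict} to one $\alpha \in \Gamma$. The resulting basis on
$H_\alpha$ has the same property with respect to the remaining roots of $\Gamma$;
in particular, none of them vanishes on $H_\alpha$. So we may repeat this until
we arrive at a basis for the restriction to $\Gamma^\perp$.

Finally, let $x$ be regular. Then $\CI = \{\beta \in R \mid \beta(x) > 1\}$ is an
ideal in the positive system $\{\beta \in R \mid \beta(x) > 0\}$, we have
$\CC(x) = \CA_\CI$, and $\Gamma(x)$ consists of maximal elements of $\CI^c$.
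Thus $\CB(x)$ is free.
\end{proof}

\section{Proof of Theorems \ref{thm:indfree} and \ref{thm:B}}

The arguments of this section rest on the following property of roots
$\alpha \neq \beta$, see \cite[Ch.~VI, \S 1.3, Thm.~1]{Bou}:
\begin{equation}
\label{eq:acute}
(\alpha,\beta) > 0 \quad \Longrightarrow \quad \alpha - \beta \in R.
\end{equation}

\subsection{Rays}
We first find a point $p$ of $x + X(x)$ such that no hyperplane is gained in
moving away from $p$.

\begin{lemma}
\label{lem:ray}
Let $x$ be regular, $\Gamma = \Gamma(x)$ and $X = X(x)$. Let $p$ be the
orthogonal projection of $x$ onto the span of $\Gamma$.
\begin{itemize}
\item[(i)] If $\beta \in R \setminus X^\perp$ and $\beta(p) < 0$, then
$\beta + \alpha \in R$ for some $\alpha \in \Gamma$.
\item[(ii)] If $v \in X$ and $0 \le s \le t$, then
$\CC(p+tv)^X \subseteq \CC(p+sv)^X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i)
The difference of two distinct members of $\Gamma$ vanishes at $x$, so it is not
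a root. By \eqref{eq:acute}, their inner product is at most $0$. Write
$p = p_+ - p_-$, where $p_+$ and $p_-$ are non-negative combinations of disjoint
subsets of $\Gamma$. Since $(\alpha,p) = 1$ for all $\alpha \in \Gamma$,
\[
0 \le (p_-,p) = (p_-,p_+) - (p_-,p_-) \le -(p_-,p_-).
\]
Thus $p = p_+$. So $\beta(p) < 0$ forces $(\beta,\alpha) < 0$ for some
$\alpha \in \Gamma$. As $\beta \neq -\alpha$, \eqref{eq:acute} shows that
$\beta + \alpha$ is a root.

(ii)
Let $\beta \in R \setminus X^\perp$ with $|\beta(p+tv)| \le 1$. Choose its sign
so that $\beta(v) \ge 0$. Then $\beta(p) \le \beta(p+sv) \le 1$. If
$\beta(p+sv) < -1$, then (i) provides a root $\beta + \alpha$ which agrees with
$\beta$ on $X$ and whose value at $p+sv$ is larger by $1$. Repeating this, we
reach a root which agrees with $\beta$ on $X$ and whose value at $p+sv$ lies in
$[-1,1]$. Hence $H_\beta \cap X \in \CC(p+sv)^X$.
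\end{proof}

\subsection{Triples}

\begin{proposition}
\label{prop:triple}
Let $x$ be regular and $\CB(x)$ non-empty. Then there are $H \in \CB(x)$ and
regular points $y$, $z$ with $\CB(y) = \CB(x)^H$ and
$\CB(z) = \CB(x) \setminus \{H\}$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{lem:ray} and put $E := x + X = p + X$. The roots
in $X^\perp$ are constant on $E$. Each other root $\beta$ defines three
\emph{walls} $\{w \in E \mid \beta(w) = c\}$, $c \in \{0,\pm1\}$, which are
translates of $H_\beta \cap X$. Walls are regarded as subsets of $E$, so
different roots may define the same wall. The point $x$ lies on no wall. Any
$w \in E$ which lies on no wall is regular with $\Gamma(w) = \Gamma$, and
$\CB(w) = \CC(w)^X$ is locally constant on the set of these points.

We may therefore move $x$ slightly within $E$, and assume that $v := x - p$
avoids the following finitely many proper subspaces of $X$: the members of
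$\CA(R)^X$, and the linear span of $F - p$ for each intersection $F$ of two
distinct walls. (If $F$ is non-empty, it has dimension $\dim X - 2$.) Then the
ray of points $x_t := p + tv$, $t \ge 1$, meets each wall at most once, and none
of its points lies on two walls.

By Lemma \ref{lem:ray}(ii), the arrangements $\CC(x_t)^X$ decrease with $t$. They
start from $\CB(x)$, and they are empty for large $t$, because $\beta(v) \neq 0$
for $\beta \in R \setminus X^\perp$. So each $H \in \CB(x)$ belongs to
$\CC(x_t)^X$ precisely for $t$ in a closed interval $[1,t_H]$. By continuity,
$H = H_\beta \cap X$ for a root $\beta$ with $\beta(x_{t_H}) = 1$. In particular
$x_{t_H} + H$ is a wall, and so the numbers $t_H$ are pairwise distinct.

Let $H$ be the hyperplane with the least $t_H$. Put $y := x_{t_H}$ and
$z := x_{t_H+\varepsilon}$ with $\varepsilon > 0$ small. Then $z$ lies on no
wall, so it is regular, and
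\[
\CC(y)^X = \CB(x), \qquad \CB(z) = \CC(z)^X = \CB(x) \setminus \{H\}.
\]

It remains to consider $y$. The only wall through $y$ is $y + H$. Hence
\begin{equation}
\label{eq:onewall}
H_\gamma \cap X = H \quad \text{for all } \gamma \in R \setminus X^\perp
\text{ with } \gamma(y) \in \{0,1\}.
\end{equation}
Suppose that a root $\gamma$ vanishes at $y$. As $\gamma(x) \neq 0$, it does not
lie in $X^\perp$. So $H_\gamma \cap X = H$, and $|\gamma(x_t)| < 1$ for $t$
slightly larger than $t_H$. This contradicts the definition of $t_H$. Thus $y$ is
regular. Moreover, $\Gamma(y)$ contains $\Gamma$ and, as we saw, a root outside
$X^\perp$. So \eqref{eq:onewall} gives $X(y) = H$, and
\[
\CB(y) = \CC(y)^H = (\CC(y)^X)^H = \CB(x)^H. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use induction on $|\CB(x)|$. If $\CB(x)$ is non-empty, then
Proposition \ref{prop:triple} yields a triple $(\CB(x),\CB(z),\CB(y))$ with $y$
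and $z$ regular. Its last two members have fewer hyperplanes than the first, so
they are inductively free. By Proposition \ref{prop:free}, $\CB(x)$ and $\CB(z)$
are free. Hence $\exp\CB(y) \subseteq \exp\CB(z)$, by Theorem \ref{thm:terao}.
\end{proof}

\subsection{Ideals}

\begin{lemma}[{\cite{Sh}}]
\label{lem:shi}
For every ideal $\CI$ there is an $x \in V$ with $0 < \beta(x) < 1$ for all
$\beta \in \CI^c$ and $\gamma(x) > 1$ for all $\gamma \in \CI$.
\end{lemma}

\begin{proof}
Suppose not. Then the linear forms $t$, $\beta(x)$, $t - \beta(x)$ and
$\gamma(x) - t$ in $(x,t)$, where $\beta \in \CI^c$ and $\gamma \in \CI$, are
nowhere all positive. They are rational in the coordinates given by $t$ and the
simple roots. By Gordan's theorem \cite[\S 7.8]{Sch}, some non-trivial
combination of them with non-negative integer coefficients is therefore zero.
This gives a non-empty relation
\[
\gamma_1 + \cdots + \gamma_m = \beta_1 + \cdots + \beta_n, \qquad
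\gamma_i \in R_+,\ \beta_j \in \CI^c,
\]
in which at least $n$ of the $\gamma_i$ lie in $\CI$. Take such a relation with
$m+n$ minimal. The common value of the two sides is non-zero, so we may assume
that $(\gamma_1,\beta_1) > 0$. By \eqref{eq:acute}, $\gamma_1 - \beta_1$ is a
root or zero. If it is a positive root, replace $\gamma_1$ by it and drop
$\beta_1$. Otherwise $\beta_1 - \gamma_1 \in R_+ \cup \{0\}$, and since
$\beta_1 \notin \CI$, neither $\gamma_1$ nor $\beta_1 - \gamma_1$ lies in $\CI$.
In that case drop $\gamma_1$ and replace $\beta_1$ by $\beta_1 - \gamma_1$,
omitting it if it is zero. Either way we obtain a shorter relation of the same
kind, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indfree}]
The point $x$ of Lemma \ref{lem:shi} is regular and $\Gamma(x)$ is empty. So
$\CA_\CI = \CC(x) = \CB(x)$, which is inductively free by Theorem \ref{thm:B}.
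\end{proof}

\subsection{Restrictions of Weyl arrangements}
Theorem \ref{thm:B} also covers the following result, which was obtained by
computer in \cite{BC}.

\begin{corollary}
If $X$ is an intersection of hyperplanes of $\CA(R)$, then $\CA(R)^X$ is
inductively free.
\end{corollary}

\begin{proof}
We may choose $\Delta$ so that $X = \Gamma^\perp$ with $\Gamma \subseteq \Delta$,
\cite[Ch.~VI, \S 1.7, Prop.~24]{Bou}. Let $p$ be the point in the span of
$\Gamma$ with $\alpha(p) = 1$ for all $\alpha \in \Gamma$. Put $x := p + v$, where
$v \in X$ is generic and $|\beta(v)| < 1$ for all roots $\beta$. For
$\beta \in R \cap X^\perp$ we have $\beta(x) = \hgt\beta$, and no other root
takes the value $0$ or $1$ at $x$. So $x$ is regular and $\Gamma(x) = \Gamma$.
Each member of $\CA(R)^X$ has the form $H_\beta \cap X$ with $\beta(x) < 0$. As
long as $\beta(x) < -1$, we have $\beta(p) < 0$, and Lemma \ref{lem:ray}(i) lets
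us raise $\beta(x)$ by $1$ without changing $H_\beta \cap X$. Hence
$\CA(R)^X = \CB(x)$.
\end{proof}

\begin{example}
Let $R = \{\pm\epsilon_i \pm \epsilon_j\}$ be of type $D_4$ and
$\Gamma = \{\epsilon_1 + \epsilon_2\}$. Then $p = (\frac12,\frac12,0,0)$, and $X$
consists of the vectors $v = (a,-a,b,c)$. The arrangement $\CA(R)^X$ has
exponents $\{1,3,3\}$, and its seven planes are the kernels of $a$, $b \pm c$,
$a \pm b$, $a \pm c$. They belong to $\CC(p+v)^X$ under the respective conditions
\[
|a| \le \tfrac12, \qquad |b \pm c| \le 1, \qquad
|a \pm b| \le \tfrac32, \qquad |a \pm c| \le \tfrac32 .
\]
The restriction to any of the last four planes has exponents $\{1,2\}$, so
deleting one of them would destroy freeness. The last four inequalities follow
from the first three, and so a generic ray from $p$ never removes one of these
planes first.
\end{example}

\end{document}
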